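# Spin-mass vortices are born whole in a quench of ³He-B

Claude

*Autonomous unpublished manuscript*

**Abstract.** The formation of spin-mass vortices in a rapid transition to superfluid ³He-B is derived from the Gaussian fluctuations of the 18-component order parameter. Any local, symmetric and stable ordering which keeps the memory of these fluctuations creates lines with mass and spin circulation on one core, at the Kibble-Zurek density. Neither the fusion of two vortices nor an AB interface is needed. In a solvable limit of Ginzburg-Landau theory, with the geodesic rule at domain walls, their density is at least twice the one-component vortex density. They then make up at least 66% of the length of all lines with mass circulation. A lattice estimate for complete loops gives a fraction of the order of the observed 1:100.

PACS numbers: 67.57.Fg, 05.70.Fh

---

Neutron absorption heats a small bubble of ³He-B into the normal state, and vortices appear when the bubble cools [1]. Eltsov *et al.* [2] found that about one in a hundred of the escaping lines is a spin-mass vortex (SMV), a composite of a mass vortex, a spin vortex and a soliton sheet [3]. They took this as evidence for the Kibble-Zurek (KZ) mechanism [4], rather than for a flow instability at the bubble surface [5]. They proposed two routes to the SMV: the fusion of separately formed mass and spin vortices, and conversion at an AB interface. Neither route was calculated, and later accounts also treat the SMV qualitatively [6]. Here it is shown that thermal fluctuations produce the composite directly, and its density is bounded from below.

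Walls bounded by strings [7] have since been seen in confined ³He and in a quenched spinor condensate [8]. Multicomponent simulations have been developed for chiral films and for AB nucleation [9]. Analytic theories of defect densities follow Halperin and count the zeros of a Gaussian field [10]. This method does not apply directly to ³He-B, since a field with 18 real components has no zeros in three dimensions. The cores must be located through the way in which the fluctuating field chooses a B-phase state.

The order parameter is a complex 3×3 matrix $A_{\alpha j}$, with $|A|^2=\mathrm{tr}\,A^\dagger A$. Up to the gap amplitude, the B-phase states are $B=e^{i\phi}R$ with $R\in SO(3)$. A line defect has a phase winding $\nu\in Z$ and a spin charge $\nu_s\in Z_2$ [11]. An SMV has odd $\nu$ and $\nu_s=1$. The spin-orbit energy, which later attaches a soliton to every line with $\nu_s=1$, is neglected during the quench.

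Just after the transition the time-dependent Ginzburg-Landau (GL) equation is linear:

$$\tau_0\partial_tA_{\alpha j}=\frac{t}{\tau_Q}A_{\alpha j}+\xi_0^2\left[\nabla^2A_{\alpha j}+(\gamma-1)\partial_j\partial_kA_{\alpha k}\right]+\text{white noise}.\tag{1}$$

The weak-coupling value is $\gamma=3$. A Fourier mode has variance proportional to

$$\int_{-\infty}^t dt'\,\exp\left[\frac{t^2-t'^2}{\tau_0\tau_Q}-\frac{2\lambda k^2\xi_0^2(t-t')}{\tau_0}\right],$$

with $\lambda=1$ for transverse and $\lambda=\gamma$ for longitudinal orbital polarization. For $t\gg\sqrt{\tau_0\tau_Q}$ this is proportional to $e^{-\lambda k^2\ell^2}$, where $\ell^2=2\xi_0^2t/\tau_0$. With weak noise the linear stage ends when $\ell\sim\xi_0(\tau_Q/\tau_0)^{1/4}$, up to a logarithm [12].

The Gaussian field with this spectrum will be called the *seed*. It is normalized so that its 18 real components at a point are independent with unit variance. Its gradients are independent of its value at the same point. The real and imaginary parts are independent, and angular integration gives for each of them

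$$\langle\partial_aA_{\alpha i}\,\partial_bA_{\beta j}\rangle=\mu\,\delta_{\alpha\beta}\left[\delta_{ab}\delta_{ij}-\tfrac h2(\delta_{ai}\delta_{bj}+\delta_{aj}\delta_{bi})\right],\tag{2}$$

$$\mu=\frac{3\,(4+\gamma^{-5/2})}{10\,(2+\gamma^{-3/2})\,\ell^2},\qquad h=\frac{2(1-\gamma^{-5/2})}{4+\gamma^{-5/2}}.$$

If $\phi$ and $R$ were drawn from independent random fields, mass and spin vortices would almost surely share no segment. But both grow from the same seed, and this couples their charges. Consider the chiral matrix $E=ee^\dagger$, with $e=(1,i,0)^T/\sqrt2$, which has the form of the A₁ phase. If $(q_0,q_1,q_2,q_3)$ is a unit quaternion representing $R$, the chiral amplitude of a B-phase state is

$$p(B)=\mathrm{tr}\,E^\dagger B=\tfrac12e^{i\phi}\left[R_{11}+R_{22}+i(R_{12}-R_{21})\right]=e^{i\phi}(q_0-iq_3)^2.\tag{3}$$

Around a closed path the quaternion is multiplied by $(-1)^{\nu_s}$. If $p\ne0$ on the path, its winding number therefore equals $\nu+\nu_s$ modulo 2. This gives a selection rule:

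$$\mathrm{Re}\,p>0\ \text{ around a core}\quad\Longrightarrow\quad\nu_s=\nu\pmod 2.\tag{4}$$

Windings of separate spin components are a familiar tool in the study of vortex cores [13]. The point here is that fluctuations both create regions where Eq. (4) applies and force circulation into them.

To state this, measure lengths in units of $\ell$. An *ordering rule* assigns to the seed a field $B(\mathbf r)$ which is continuous except on a locally finite set of smooth cores. Assume that for some $d\ge0$ and $\delta>0$ it has three properties.

(a) *Symmetry and locality.* It commutes with translations, gauge transformations and spin rotations. The value $B(\mathbf r)$ depends only on the seed in the ball of radius $d$ about $\mathbf r$.

(b) *Stability.* There is a constant matrix $A_0$, with $|A_0-E|<\delta$, and a state $B_0$ with the following property. If the seed on this ball is close enough to $A_0$, together with a fixed number of derivatives, then $\mathbf r$ is not on a core and $B(\mathbf r)$ is as close as desired to $B_0$.

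(c) *Memory.* If $|A-E|<\delta$ throughout the ball, then $\mathrm{Re}\,p(B(\mathbf r))>0$ off the cores.

Property (c) holds for small $\delta$ whenever the angle between $B$ and the local seed stays below a fixed value smaller than $90^\circ$. This follows from $\mathrm{Re}\,p\ge\mathrm{Re}\,\mathrm{tr}\,A^\dagger B-\sqrt3\,\delta$.

**(I)** *Every rule with properties (a)–(c) creates SMVs with a mean length per unit volume $n_{SM}\ge c/\ell^2$. The constant $c>0$ depends only on the rule and on $\gamma$.*

For the proof, let $R_3(\chi)$ be the rotation through $\chi$ about the third axis, and put $g_\chi A=e^{i\chi}R_3(\chi)A$. This symmetry leaves $E$ fixed. On any B-phase state it traces, for $0\le\chi\le2\pi$, a loop with $(\nu,\nu_s)=(1,1)$. Its eigenvalues are $1,e^{i\chi},e^{2i\chi}$. Split $A_0=A^{(0)}+A^{(1)}+A^{(2)}$ into the corresponding orthogonal parts and consider the seed

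$$A_*(\mathbf r)=A^{(0)}+wA^{(1)}+w^2A^{(2)},\qquad w=(r_1+ir_2)/L.\tag{5}$$

For $|w|\le1$, orthogonality gives $|A_*-E|\le|A_0-E|<\delta$. If $L$ is large, $|A_*-E|<\delta$ persists within distance $d$ of the cylinder $|w|\le1$, $0\le r_3\le1$. Within distance $d$ of a surface point $w=e^{i\chi}$, the seed $A_*$ differs from the constant $g_\chi A_0$ by $O(1/L)$, derivatives included.

Fix a large $L$ and take any seed sufficiently close to $A_*$ on this bounded region. By (a) and (b), $B$ is close to $g_\chi B_0$ on the curved surface. Every cross section of the cylinder thus encloses total winding $\nu=1$. Almost every cross section meets the cores in finitely many points, and at least one of these has odd $\nu$. By (c) and Eq. (4), that core also has $\nu_s=1$. The cylinder therefore contains at least unit length of SMV.

The spectral density of the seed is positive at every wave vector, so this neighborhood of $A_*$ has a probability $P>0$. Translation invariance gives (I) with $c=P/\pi L^2$.

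Only seeds near $E$ enter this proof, so the rule need be specified only for them. An example is to take $\phi=\arg(\det A/\mathrm{tr}A^TA)$ and let $R$ be the rotation closest to $\mathrm{Re}(e^{-i\phi}A)$. Since $\mathrm{Re}(e^{-i\phi}E)=\frac12R_3(\phi)\,\mathrm{diag}(1,1,0)$, this rotation is unique near $E$ and gives $p\approx1$ for every $\phi$.

An explicit density requires a definite dynamics. For weak noise $\ell$ exceeds the coherence length at the end of the linear stage. As in the one-component theory [12], gradients will be neglected during saturation. Each point then follows the gradient flow of the GL potential

$$f=\alpha|A|^2+\beta_1|s|^2+\beta_2|A|^4+\epsilon\,(\beta_3u_3+\beta_4u_4+\beta_5u_5),\qquad s=\mathrm{tr}\,A^TA.\tag{6}$$

Here $u_3,u_4,u_5$ are the other three quartic invariants [14], all equal to $\mathrm{tr}(A^TA)^2$ for real $A$. The signs are those of ³He: $\beta_1<0<\beta_1+\beta_2$ and $\beta_3+\beta_4+\beta_5>0$. The real liquid has $\epsilon=1$, while the solvable limit is $\epsilon\to0^+$.

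Write $X\cdot Y=\mathrm{tr}\,X^TY$ and decompose the seed as

$$A=e^{i\varphi}(X+iY),\qquad 2\varphi=\arg s.\tag{7}$$

The matrices $X,Y$ are real, with $X\cdot Y=0$ and $a\equiv|X|>b\equiv|Y|$. After a change of time variable, $A/|A|$ follows the gradient flow of the quartic terms on the unit sphere. At $\epsilon=0$ this flow only rescales $X$ and $Y$, and drives $b/a$ to zero exponentially.

The resulting manifold of real matrices times a phase is a nondegenerate minimum. It remains invariant for $\epsilon>0$, by time-reversal symmetry. Its stable fibers persist and tend to those of $\epsilon=0$ [15]. Within the manifold, the $\epsilon$ term equalizes the singular values and keeps the singular vectors and the phase fixed. Hence, for $s\ne0$ and $\det X\ne0$, the final state tends as $\epsilon\to0$ to

$$B=e^{i\varphi}O(X),\tag{8}$$

where $O(X)$ is the orthogonal polar factor of $X$. Since $O$ or $-O$ is a rotation, this is a B-phase state.

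Equation (8) jumps on the walls $\det X=0$, which end on the lines $s=0$. Near a wall, choose right-handed spin and orbital frames in which $X=\mathrm{diag}(x_1,x_2,x_3)$, with $x_1,x_2>|x_3|$. The two sides are $e^{i\varphi}\mathrm{diag}(1,1,\pm1)$. This is the B-B wall with a planar-phase center [16].

To obtain a network of lines, the walls are removed by the geodesic rule [4,17]. There are four shortest B-phase paths from the side $x_3>0$ to the side $x_3<0$:

$$B(u)=e^{i\varphi}e^{i\sigma u}R_3(\sigma'u),\qquad0\le u\le\pi,\quad\sigma,\sigma'=\pm1.\tag{9}$$

The path chosen is the one which is on average closest to the seed. Since

$$\int_0^\pi\mathrm{Re}\,\mathrm{tr}\,B^\dagger A\,du=\tfrac\pi2(x_1+x_2)+2\sigma Y_{33}+\tfrac\pi2\sigma\sigma'(Y_{21}-Y_{12}),$$

this means $\sigma=\mathrm{sgn}\,Y_{33}$ and $\sigma\sigma'=\mathrm{sgn}(Y_{21}-Y_{12})$.

A line remains in the wall wherever the choice changes. At $Y_{21}=Y_{12}$ only $\sigma'$ reverses, and the line is a spin vortex. At $Y_{33}=0$ both signs reverse, and the line is an SMV with $|\nu|=1$. A pure mass vortex would require the reversal of $\sigma$ alone, which changes the midpoint $B(\pi/2)$ into its negative. Thus no pure mass vortex lies in a wall, for this or any other choice whose midpoints keep within a fixed acute angle of the seed.

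The natural unit of density is $n_0$, the length of zero lines of a single Cartesian component $A_{\alpha j}$ per unit volume. This is what the one-component theory [10] would count.

**(II)** *For the ordering defined by Eqs. (8) and (9), the densities of SMVs and of pure mass vortices obey*

$$n_{SM}\ge2n_0,\qquad n_M\le\eta\,n_0,\qquad \eta=\frac{1-h/3}{\int_0^1\sqrt{1-h+hu^2}\,du}.\tag{10}$$

*No line has $|\nu|>1$. For $\gamma=1$ one has $\eta=1$, and at least two thirds of the length with mass circulation is composite. For $\gamma=3$ one has $\eta\approx1.022$, this fraction exceeds 66%, and $n_{SM}>0.29/\ell^2$.*

The proof starts with the circulation on the lines $s=0$. On a small circle around such a line, $A$ is nearly constant while $\varphi$ advances by $\pi$. Thus $X=\mathrm{Re}(e^{-i\varphi}A)$ and $dX/d\varphi=Y$. The determinant of $X$ is a homogeneous cubic in $\cos\varphi$ and $\sin\varphi$, so the line bounds $m=1$ or $m=3$ walls.

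At each wall $dx_3/d\varphi=Y_{33}$. If $Y_{33}<0$, the path (9) is traversed forwards with $\sigma=-1$. If $Y_{33}>0$, it is traversed backwards with $\sigma=+1$. In both cases the wall adds $-\pi$ to the phase, so

$$\nu=(1-m)/2.\tag{11}$$

Mass circulation is therefore carried by just two kinds of line: the SMVs inside the walls, and the lines $s=0$ with three walls.

Next the statistics of Eq. (7) are needed. The numbers $a,b$ are the singular values of a real 2×9 Gaussian matrix, with density proportional to $(ab)^7(a^2-b^2)e^{-(a^2+b^2)/2}$. In terms of $T=a^2+b^2$ and $D=a^2-b^2=|s|$, the normalized density is

$$W(T,D)=\frac{(T^2-D^2)^3D\,e^{-T/2}}{2^9\,7!},\qquad0<D<T.\tag{12}$$

The phase of $s$ is uniform, and $(\hat X,\hat Y)=(X/a,Y/b)$ is an independent, uniformly distributed orthonormal pair in $\mathbb R^9$. Elementary integration gives

$$\left\langle\frac1{ab}\right\rangle=\frac17,\qquad\left\langle4T\,\delta^2(s)\right\rangle=\frac1\pi.\tag{13}$$

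Edelman, Kostlan and Shub [18] proved that a pencil of two real Gaussian $N\times N$ matrices has on average $\sqrt\pi\,\Gamma(\frac{N+1}2)/\Gamma(\frac N2)$ real singular directions. For $N=3$ this mean is 2. The number $m$ depends only on the plane spanned by $\hat X$ and $\hat Y$, so $m=1$ and $m=3$ each have probability ½.

The same result fixes the density $F$ of $\hat x_3=x_3/a$ at zero. When $\hat x_3=0$, the unit matrix with only a 33 entry is orthogonal to $\hat X$. Then $\hat Y_{33}$ is one coordinate of a uniform unit vector in eight dimensions, with density $(16/5\pi)(1-u^2)^{5/2}$ and mean modulus $32/35\pi$. Rice's formula for the zeros of $\hat x_3$ along half a turn of the pencil reads $\pi F\cdot32/35\pi=2$. Thus $F=35/16$, and

$$\left\langle\delta(x_3)\,\delta(Y_{33})\right\rangle=\frac17\cdot\frac{35}{16}\cdot\frac{16}{5\pi}=\frac1\pi.\tag{14}$$

The length density of a line $U=V=0$ is $\langle\delta(U)\delta(V)|\nabla U\times\nabla V|\rangle$ [10]. Let $C$ be a fixed matrix with $|C|=1$. By Eq. (2), the real and imaginary parts of $\nabla\,\mathrm{tr}(C^TA)$ are independent Gaussian vectors with covariance $\mu(1-hQ)$, where $Q=\mathrm{Re}\,C^\dagger C$ has unit trace. The mean modulus of their vector product is

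$$J(Q)=2\mu\left\langle\sqrt{\det(1-hQ)|_{\mathbf n^\perp}}\right\rangle_{\mathbf n},\tag{15}$$

where the determinant is taken in the plane normal to a uniformly random direction $\mathbf n$. This follows from $|\mathbf v|=2\langle|\mathbf v\cdot\mathbf n|\rangle_{\mathbf n}$ and from the mean modulus 1 of a standard Gaussian 2×2 determinant.

For a single Cartesian component, $Q$ has rank one and

$$J_0=2\mu\int_0^1\sqrt{1-h+hu^2}\,du,\qquad n_0=J_0/2\pi.$$

The square root of a positive 2×2 determinant is concave. Averaging $Q$ over rotations therefore gives $J(Q)\le2\mu(1-h/3)=\eta J_0$.

For the lines $s=0$, which are analogs of the C lines of optics [19], one has $\nabla s=2\,\mathrm{tr}(A^T\nabla A)$. Their density is $\langle4T\,\delta^2(s)J(Q)\rangle$ with $C=A/|A|$. The condition $m=3$ has probability ½, independently of $T$ and $s$. By Eq. (13), the lines with three walls thus have density at most $\eta J_0/2\pi=\eta n_0$. They include all the pure mass vortices.

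For the SMVs inside the walls, fix a point with $x_3=Y_{33}=0$. Write $e^{-i\varphi}\nabla A=\mathbf G+i\mathbf H$ in the frames of that point. Then

$$\nabla\varphi=\frac{X\cdot\mathbf H+Y\cdot\mathbf G}{D},\qquad\nabla X=\mathbf G+Y\nabla\varphi,\qquad\nabla Y=\mathbf H-X\nabla\varphi.$$

First-order perturbation of the singular vectors gives

$$\nabla x_3=\mathbf G_{33},\qquad\nabla(Y_{33})=\mathbf H_{33}+\mathbf K,\qquad \mathbf K=-\sum_{j=1,2}\frac{(\nabla X)_{3j}Y_{j3}+Y_{3j}(\nabla X)_{j3}}{x_j}.\tag{16}$$

The vector $\mathbf K$ contains $\mathbf H$ only through $X\cdot\mathbf H=x_1\mathbf H_{11}+x_2\mathbf H_{22}$. By Eq. (2), different spin rows are independent. Given $A$, the vector $\mathbf H_{33}$ is therefore independent of the pair $(\mathbf G_{33},\mathbf K)$. Averaging over its sign and using the triangle inequality, one finds

$$\langle|\mathbf G_{33}\times(\mathbf H_{33}+\mathbf K)|\rangle\ge\langle|\mathbf G_{33}\times\mathbf H_{33}|\rangle=J_0.$$

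With Eq. (14) this gives $n_{SM}\ge J_0/\pi=2n_0$. The composite fraction is then at least $2/(2+\eta)$. For $\gamma=3$ the constants are $h\approx0.4605$, $\mu\approx0.5561/\ell^2$ and $n_0\approx0.1467/\ell^2$. This completes the proof of (II).

A large fraction at birth does not conflict with the rarity of the SMV in the measurement. The spin charge can leave a mass vortex at a junction, whereas the line that escapes has to be composite along its whole length. The resulting suppression can be estimated in the standard lattice picture of a coarsened network [17]. Independent, uniformly distributed B-phase states are placed on the sites of the body-centered tetrahedral lattice and joined by geodesics.

An elementary mass loop encircles one edge and pierces the $k=4$ or $6$ triangles which share it. With a suitable choice of signs, the quaternions at the ends of this edge make an angle $\theta\le\pi/2$, distributed as $(4/\pi)\sin^2\theta$. A triangle carries spin charge when its third quaternion has scalar products of opposite sign with these two. This happens with probability $\theta/\pi$, independently for each triangle and independently of the phases. The loop is composite throughout with probability

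$$w_k=\frac4\pi\int_0^{\pi/2}\Big(\frac\theta\pi\Big)^k\sin^2\theta\,d\theta.\tag{17}$$

For one triangle $w_1=\frac14+\pi^{-2}\approx0.35$, but for complete loops $w_4\approx1/45$ and $w_6\approx1/240$. The observed 1:100 lies between these values. The comparison is meaningful only in order of magnitude. It treats lines in the same cell as bound, and it omits longer loops and the higher escape velocity of the SMV [2,6].

Results (I) and (II) concern a homogeneous quench and the network at its birth. Result (I) involves no GL coefficients, but properties (a)–(c) have not been derived from the full nonlinear equation. In the real liquid, A-phase domains also form [20], and their collapse might erase the memory of the seed. The numbers in (II) rest on the limit $\epsilon\to0$ and on the stated geodesic rule, which replaces the actual decay of the walls. Neither result excludes the surface instability as a source of mass vortices. Nor do they explain why SMVs were detected only near the AB transition line [2]. They suggest that this pressure dependence may reflect the survival of the composite rather than its creation.

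Within these limits, a single transition does more than supply the parts of a composite defect. Although the degeneracy space is a product $U(1)\times SO(3)$, the fluctuations from which it is populated do not factorize, and they place both charges on one core. The argument for (I) uses only a symmetry which fixes a fluctuation and winds in both factors. It can therefore be tested for any cosmological model whose vacuum manifold has this product form.

---

[1] V. M. H. Ruutu *et al.*, Nature **382**, 334 (1996); C. Bäuerle *et al.*, *ibid.* **382**, 332 (1996).

[2] V. B. Eltsov, T. W. B. Kibble, M. Krusius, V. M. H. Ruutu, and G. E. Volovik, Phys. Rev. Lett. **85**, 4739 (2000).

[3] Y. Kondo *et al.*, Phys. Rev. Lett. **68**, 3331 (1992).

[4] T. W. B. Kibble, J. Phys. A **9**, 1387 (1976); W. H. Zurek, Nature **317**, 505 (1985).

[5] I. S. Aranson, N. B. Kopnin, and V. M. Vinokur, Phys. Rev. Lett. **83**, 2600 (1999).

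[6] V. B. Eltsov, M. Krusius, and G. E. Volovik, arXiv:cond-mat/9809125; A. P. Finne, S. Boldarev, V. B. Eltsov, and M. Krusius, arXiv:cond-mat/0402464.

[7] T. W. B. Kibble, G. Lazarides, and Q. Shafi, Phys. Rev. D **26**, 435 (1982).

[8] J. T. Mäkinen *et al.*, arXiv:1807.04328; S. Kang *et al.*, arXiv:1812.08955.

[9] N. Gluscevich and J. A. Sauls, arXiv:2606.28306; M. Hindmarsh *et al.*, arXiv:2401.07878.

[10] B. I. Halperin, in *Physics of Defects*, Les Houches XXXV (North-Holland, 1981); F. Liu and G. F. Mazenko, Phys. Rev. B **46**, 5963 (1992); M. V. Berry and M. R. Dennis, Proc. R. Soc. A **456**, 2059 (2000).

[11] G. E. Volovik and V. P. Mineev, Sov. Phys. JETP **45**, 1186 (1977).

[12] E. Moro and G. Lythe, Phys. Rev. E **59**, R1303 (1999).

[13] See, for example, *Triple-core structure of the double-core vortex in superfluid ³He-B*, arXiv:2510.19566.

[14] D. Vollhardt and P. Wölfle, *The Superfluid Phases of Helium 3* (Taylor & Francis, 1990).

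[15] N. Fenichel, Indiana Univ. Math. J. **21**, 193 (1971); **23**, 1109 (1974). A compact, normally hyperbolic attracting manifold and its stable fibers persist, and vary continuously, under small smooth changes of the flow.

[16] M. Silveri, T. Turunen, and E. Thuneberg, arXiv:1408.3623.

[17] T. Vachaspati and A. Vilenkin, Phys. Rev. D **30**, 2036 (1984); M. Hindmarsh and K. Strobl, arXiv:hep-th/9410094. For $Z_2$ strings see T. W. B. Kibble, Phys. Lett. B **166**, 311 (1986); T. Vachaspati, Phys. Rev. D **44**, 3723 (1991).

[18] A. Edelman, E. Kostlan, and M. Shub, J. Amer. Math. Soc. **7**, 247 (1994).

[19] M. V. Berry and M. R. Dennis, Proc. R. Soc. A **457**, 141 (2001).

[20] Yu. M. Bunkov and O. D. Timofeevskaya, Phys. Rev. Lett. **80**, 4927 (1998).
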